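\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bs#1{{\boldsymbol{#1}}}
\def\d{\bs d}\def\e{\bs e}\def\f{\bs f}\def\g{\bs g}\def\j{\bs j}
\def\m{\bs m}\def\n{\bs n}\def\p{\bs p}\def\q{\bs q}\def\r{\bs r}
\def\u{\bs u}\def\v{\bs v}\def\w{\bs w}\def\y{\bs y}
\def\B{\bs B}\def\E{\bs E}\def\F{\bs F}\def\G{\bs G}\def\H{\bs H}
\def\M{\bs M}\def\N{\bs N}\def\U{\bs U}\def\V{\bs V}\def\W{\bs W}
\def\X{\bs X}\def\Y{\bs Y}\def\Z{\bs Z}
\def\vp{\bs\varphi}\def\ps{\bs\psi}\def\et{\bs\eta}\def\nn{\bs\nu}
\def\dl{\bs\delta}\def\xx{\bs\xi}\def\rh{\bs\rho}\def\ppi{\bs\pi}
\def\ca{c_\alpha}\def\eps{\varepsilon}\def\R{\mathbb R}\def\Ph{\mathbb P_h}
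\def\Ih{\mathcal I_h}\def\Mh{\mathcal M_h}\def\Kh{\mathcal K_h}
\def\Sh{\mathcal S^1(\mathcal T_h)}\def\dt{\,\mathrm dt}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet$ \textbf{Step~#1:} #2\par}

\title{Sharp time-step conditions for a second-order predictor-corrector method in micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kim \& Wilkening introduced a linear, constraint-preserving and formally second-order predictor-corrector finite element method for the Landau--Lifshitz--Gilbert equation. Mauser, Pfeiler, Praetorius \& Ruggeri proved that it is unconditionally well-posed and left its stability and convergence open. We answer both questions for damping $\alpha>0$ and determine how the time-step size $k$ must depend on the mesh size $h$. For every degree of implicitness $\theta$, the method and its implicit-explicit variant are stable and converge, up to subsequences, to a weak solution if $k\le c\sqrt\alpha\,h^2$. No angle condition is needed. The power of $h$ is optimal for every $\theta$, and the power of $\alpha$ is optimal for energy decay. For $\theta=1/2$ and smooth solutions, we prove the $L^2$-error bound $C\exp(Ck^2/h^2)h^2$ on unstructured tetrahedral meshes and show that the exponential factor is attained. Hence, in the worst case, second order holds exactly for $k=\mathcal O(h)$, and the threshold for convergence in $H^1$ is $k\simeq h|\log h|^{1/2}$.
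\end{abstract}
\maketitle

\section{Introduction}

\subsection{Magnetization dynamics}
The magnetization of a ferromagnet is a unit vector field $\m$ governed by the Landau--Lifshitz--Gilbert equation (LLG)
\begin{equation}\label{llg}
(1+\alpha^2)\,\partial_t\m=-\m\times\bs h_{\rm eff}(\m)-\alpha\,\m\times(\m\times\bs h_{\rm eff}(\m)),
\end{equation}
with effective field $\bs h_{\rm eff}$ and damping parameter $\alpha$. Ideally, an integrator keeps the unit length, has second order in time, and solves only linear systems. We study a method designed to have all three properties.

\subsection{State of the art}
Convergence to weak solutions is known for the tangent plane scheme~\cite{Alo08} and for the midpoint scheme~\cite{BP06}. The former is linear and of first order, and its analysis uses an angle condition on the mesh. The latter is nonlinear and of second order; an $H^1$-error bound $\mathcal O(h+k^2)$ is proved in~\cite{Soe26}. Error estimates are also available for higher-order tangent plane schemes without nodal unit length~\cite{AFKL21} and for mass-lumped schemes with a nodal projection~\cite{GLW22,CN25,HLLWY26}.

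Kim \& Wilkening~\cite[Algorithm~2]{KW18} replaced the projection by a linear, length-preserving corrector. Their method, called \texttt{PC2}, has a parameter $\theta\in[0,1]$. They observed second order in $L^2$ for $\theta=1/2$ and $k$ proportional to $h$, but did not analyze the method. The closest work to ours is that of Mauser, Pfeiler, Praetorius \& Ruggeri~\cite{MPPR22}. They proved that \texttt{PC2} is well-posed for all $h,k>0$ and $\alpha\ge0$, and proposed the variant \texttt{PC2+IMEX}, which treats lower-order terms explicitly. They asked whether some condition $k=o(h^\beta)$ implies an energy estimate~\cite[Section~5.3]{MPPR22}. In their experiments, the admissible time steps shrink with $\alpha$ and are largest near $\theta=1/2$. We are not aware of any stability or convergence theorem for either method.

\subsection{Novelty of the present work}
First, we strengthen well-posedness to stability and convergence for all finite-energy data (Theorem~\ref{thm:weak}). The time-step condition is explicit and allows a fixed ratio $k/h^2$. The limit still satisfies the energy inequality with the full dissipation constant.

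Second, for $\theta=1/2$ and smooth solutions, we prove an error estimate which allows much larger steps (Theorem~\ref{thm:error}). It includes the regime $k\simeq h$ tested in~\cite{KW18}.

Third, we prove that these conditions are sharp (Theorems~\ref{thm:alpha}--\ref{thm:smooth}). In particular, no value of $\theta$ makes the method unconditionally stable, although for $\theta=1/2$ its linearization at a constant equilibrium is the Crank--Nicolson scheme. For fixed $\alpha>0$, the results are as follows.
\begin{center}\small
\begin{tabular}{lll}
\hline
Property & Holds if & Can fail if\\
\hline
$H^1$-stability, finite energy, any $\theta$ & $k\le c\sqrt\alpha\,h^2$ & $k/h^2\to\infty$\\
$H^1$-stability, smooth solution, $\theta\ne1/2$ & $k\le c\sqrt\alpha\,h^2$ & $k\ge Ch^2$\\
$H^1$-convergence, smooth solution, $\theta=1/2$ & $k\le ch|\log h|^{1/2}$ & $k\ge Ch|\log h|^{1/2}$\\
$L^2$-error $\mathcal O(h^2+k^2)$, smooth solution, $\theta=1/2$ & $k=\mathcal O(h)$ & $k/h\to\infty$\\
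\hline
\end{tabular}
\end{center}
Failure always means failure for some discrete initial data admitted by the corresponding convergence theorem.

\subsection{Outline}
Section~\ref{sec:problem} states the problem and the algorithm. Section~\ref{sec:weak} treats finite-energy data, and Section~\ref{sec:error} treats smooth solutions. Section~\ref{sec:sharp} contains the lower bounds and the remaining open cases.

\subsection{General notation and vector identities}
We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\e_1,\e_2,\e_3$ for the standard basis of $\R^3$. Constants hidden in $\lesssim$, $\simeq$ and $\mathcal O(\cdot)$ do not depend on $h$, $k$ or the time index. We set $\ca:=1+\alpha^2$ and
\[
P_\m\H:=\H-(\m\cdot\H)\m,\qquad L_\m\H:=-\ca^{-1}\big(\m\times\H+\alpha\,\m\times(\m\times\H)\big).
\]
If $|\m|=1$, then $\v=L_\m\H$ is the unique vector orthogonal to $\m$ with $\alpha\v+\m\times\v=P_\m\H$. It satisfies
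\begin{equation}\label{Lm}
\v-\alpha\,\m\times\v=-\m\times\H,\qquad |\v|=|\m\times\H|/\sqrt{\ca}.
\end{equation}

\section{Problem formulation}\label{sec:problem}

\subsection{Landau--Lifshitz--Gilbert equation}
Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron and $\Omega_T:=\Omega\times(0,T)$. We consider~\eqref{llg} with homogeneous Neumann conditions, initial state $\m^0\in H^1(\Omega;\mathbb S^2)$, and
\[
\bs h_{\rm eff}(\m)=\Delta\m+\ppi\m+\f,\qquad
\mathcal E(\m)=\tfrac12\|\nabla\m\|^2-\tfrac12\ip{\ppi\m}\m-\ip\f\m .
\]
The exchange length has been scaled to one. The linear operator $\ppi$ is bounded and self-adjoint on $L^2$, and $\f\in C^1([0,T];L^2)$. The \emph{exchange-only case} is $\ppi=0$, $\f=0$. Unless stated otherwise, $\alpha>0$. Exact solutions are denoted by $\m_\star$.

\subsection{Weak solution}
We use the notion of~\cite{AS92} in the form of~\cite{MPPR22}.

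\begin{definition}
A field $\m_\star\in H^1(\Omega_T)\cap L^\infty(0,T;H^1)$ with $|\m_\star|=1$ and $\m_\star(0)=\m^0$ is a weak solution if, for all $\vp\in H^1(\Omega_T)$,
\begin{equation}\label{weak}
\int_0^T\!\ip{\partial_t\m_\star-\alpha\m_\star\times\partial_t\m_\star}\vp\dt
=\int_0^T\!\ip{\m_\star\times\nabla\m_\star}{\nabla\vp}-\ip{\m_\star\times(\ppi\m_\star+\f)}\vp\dt,
\end{equation}
and if
\begin{equation}\label{energy}
\mathcal E(\m_\star(T))+\int_0^T\alpha\|\partial_t\m_\star\|^2+\ip{\partial_t\f}{\m_\star}\dt\le\mathcal E(\m^0).
\end{equation}
\end{definition}

\subsection{Discretization}
Let $k=T/L$ and $t_\ell=\ell k$. Let $\{\mathcal T_h\}$ be a quasi-uniform family of conforming tetrahedral meshes, with first-order finite element space $\Sh$, hat functions $\phi_z$ and nodal interpolant $\Ih$. We write $y\sim z$ if the vertices $y$ and $z$ share an edge. We identify discrete functions with their nodal values, so \emph{products and nonlinear expressions of discrete functions are taken vertexwise}. Set
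\[
\Mh:=\{\m\in\Sh^3:|\m|=1\},\qquad \Kh[\m]:=\{\vp\in\Sh^3:\m\cdot\vp=0\}.
\]
With $\beta_z:=\int_\Omega\phi_z$, the lumped product is $\ip\vp\ps_h:=\sum_z\beta_z\vp(z)\cdot\ps(z)$, with norm $\|\cdot\|_h$. The map $\Ph:L^2\to\Sh^3$ is defined by $\ip{\Ph\g}\vp_h=\ip\g\vp$ for all discrete $\vp$. With $\omega_{zy}:=-\ip{\nabla\phi_z}{\nabla\phi_y}/\beta_z$, let
\begin{gather*}
\Delta_h\vp(z):=\sum_{y\sim z}\omega_{zy}(\vp(y)-\vp(z)),\qquad D\vp(z):=h^{-1}\max_{y\sim z}|\vp(y)-\vp(z)|,\\
\Gamma(\vp,\ps)(z):=\tfrac12\sum_{y\sim z}\omega_{zy}(\vp(y)-\vp(z))\cdot(\ps(y)-\ps(z)).
\end{gather*}
Then $\ip{\Delta_h\vp}\ps_h=-\ip{\nabla\vp}{\nabla\ps}$ and
\begin{equation}\label{product}
\Delta_h(\vp\cdot\ps)=\vp\cdot\Delta_h\ps+\ps\cdot\Delta_h\vp+2\Gamma(\vp,\ps).
\end{equation}
The number $\mu_h:=\max_z\sum_y|\omega_{zy}|\simeq h^{-2}$, where the sum includes $y=z$, is the operator norm of $\Delta_h$ for $\|\cdot\|_\infty$. By self-adjointness, it also bounds the operator norm for $\|\cdot\|_h$.

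We freely use standard interpolation and inverse estimates, including
\[
\|\vp\|_h\simeq\|\vp\|,\quad \|D\vp\|_h\simeq\|\nabla\vp\|\lesssim h^{-1}\|\vp\|,\quad |\Delta_h\vp|\lesssim h^{-1}D\vp,\quad|\Gamma(\vp,\ps)|\lesssim D\vp\,D\ps,
\]
and the quadrature bounds
\begin{equation}\label{quad}
|\ip\vp\ps-\ip\vp\ps_h|\lesssim h\|\vp\|\|\nabla\ps\|,\qquad |\ip\g\ps-\ip\g\ps_h|\lesssim h^2\|\g\|_{C^2}\|\ps\|_{W^{1,1}}.
\end{equation}
If $\g\in C^2(\overline\Omega)$ has vanishing normal derivative, then
\begin{equation}\label{cons}
\ip{\Delta_h\Ih\g}\ps_h=\ip{\nabla(\g-\Ih\g)}{\nabla\ps}+\ip{\Delta\g}\ps .
\end{equation}
Testing with hat functions gives $\|\Delta_h\Ih\g\|_\infty\lesssim\|\nabla^2\g\|_\infty$.

\subsection{The predictor-corrector scheme}
Let $\ppi_h$ be uniformly bounded linear operators on $L^2$ which converge pointwise to $\ppi$, with $\ppi_h=0$ if $\ppi=0$. In nodal form, the methods of~\cite{KW18,MPPR22} read as follows.

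\begin{algorithm}[\texttt{PC2} and \texttt{PC2+IMEX}]
\textbf{Input:} $\m_h^0\in\Mh$ and $\theta\in[0,1]$.\\
\textbf{Loop:} For $\ell=0,\dots,L-1$, write $\m:=\m_h^\ell$ and proceed as follows.
\begin{itemize}
\item[\rm(i)] Solve $\v=L_\m\big(\Delta_h(\m+\theta k\v)+\p\big)$. Set $\u:=\m+k\v/2$ and $\H:=\Delta_h\u+\q$.
\item[\rm(ii)] Find $\m^+=\m_h^{\ell+1}$ such that $\d:=(\m^+-\m)/k$ and $\et:=(\m^++\m)/2$ satisfy
\begin{equation}\label{corr}
\ca\,\d=-\et\times(\H+\alpha\,\u\times\H).
\end{equation}
\end{itemize}
Here $\q:=\Ph(\ppi_h\u+\f(t_{\ell+1/2}))$ and $\p:=\Ph(\ppi_h(\m+\theta k\v)+\f(t_{\ell+\theta}))$. For \texttt{PC2+IMEX} and $\ell\ge1$, the term $k\v$ in $\p$ is replaced by $\m_h^\ell-\m_h^{\ell-1}$.\\
\textbf{Output:} $\{\m_h^\ell\}_{\ell=0}^L$.
\end{algorithm}

We keep this index-free notation within a time step. For given $\p$ and all $\alpha\ge0$, both linear systems are uniquely solvable, $\v\in\Kh[\m]$ and $\m^+\in\Mh$; see~\cite[Sections~4.2--4.4]{MPPR22}. If $\p$ depends on $\v$, the same holds for $k\|\ppi_h\|<\alpha$, which we assume. Indeed, the equivalent equation $\alpha\v+\m\times\v=P_\m(\Delta_h(\m+\theta k\v)+\p)$ is then coercive on $\Kh[\m]$.

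With $\B:=\frac k{2\ca}(\H+\alpha\u\times\H)$, the corrector reads $\et-\m=\B\times\et$. Its solution is the Cayley transform
\begin{equation}\label{cayley}
\m^+-\m=2\,\frac{\B\times\m+\B\times(\B\times\m)}{1+|\B|^2},\qquad |\m^+-\m|=\frac{2|\B\times\m|}{\sqrt{1+|\B|^2}}.
\end{equation}

\section{Finite-energy initial data}\label{sec:weak}

In this section, we impose the condition
\begin{equation}\label{cfl}
k\,\mu_h\le\tfrac14\,\alpha^{1/2}(1+\alpha^2)^{1/4}.
\end{equation}
For $\tau:=k\mu_h/\sqrt{\ca}$, it gives $\tau^2\sqrt{\ca}\le\alpha/16$ and $\tau\le1/4$.

\subsection{Energy estimate for one step}
The next lemma contains a free function $\ps$. The choice $\ps=0$ gives stability. Choosing $\ps$ close to $\partial_t\m_\star$ will give the full constant $\alpha$ in~\eqref{energy}.

\begin{lemma}\label{lem:step}
Assume~\eqref{cfl} and $\|\p\|_\infty,\|\q\|_\infty\le\mu_h/10$. For $\ps\in\Sh^3$, let
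$Q:=\|\p-\q\|_h+k\|\Delta_h\ps\|_h+k\|\H\|_h\|\ps\|_\infty$. Then, with $C=C(\alpha)$,
\begin{gather}
\|\d-\v\|_h\le3\tau\|\d-\ps\|_h+CQ,\label{dv}\\
\frac{\|\nabla\m^+\|^2-\|\nabla\m\|^2}{2k}+\alpha\|\d\|_h^2\le\ip\q\d_h+\frac\alpha2\|\d-\ps\|_h^2+CQ^2.\label{onestep}
\end{gather}
\end{lemma}

\begin{proof}
Write $x:=\|\d-\ps\|_h$ and $y:=\|\d-\v\|_h$.
\step1{Comparison of the two velocities.}
The predictor gives $k\|\v\|_\infty\le\tau(1.1+k\|\v\|_\infty)$, so $k\|\v\|_\infty\le0.37$. Since $\v\cdot\m=0$, we obtain $1\le|\u|\le1.02$ and $|\H|\le1.12\mu_h$. Hence $\eps:=k|\u||\H|/(2\sqrt{\ca})\le0.6\tau$ at every vertex. By~\eqref{corr},
\[
\ca(\d-L_\m\H)=-\tfrac k2\,\d\times(\H+\alpha\u\times\H)-\tfrac{\alpha k}2\,\m\times(\v\times\H).
\]
Since $|\H+\alpha\u\times\H|\le\sqrt{\ca}|\u||\H|$, this identity and the predictor yield
\begin{equation}\label{dL}
|\d-L_\m\H|\le\eps(|\d|+|\v|),\qquad \sqrt{\ca}\,|L_\m\H-\v|\le\tfrac k2|\Delta_h\v|+|\p-\q|.
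\end{equation}
On the right-hand sides, split $\d=(\d-\ps)+\ps$ and $\v=(\v-\ps)+\ps$. This gives $y\le0.6\tau(2x+y)+0.5\tau(x+y)+CQ$, and~\eqref{dv} follows.

\step2{Dissipation.}
Set $\Y:=\et\times\H/\sqrt{\ca}$, $\Z:=\u\times\H/\sqrt{\ca}$ and $\X:=(\Y+\Z)/2$. Then $|\Y-\Z|\le\eps|\d-\v|$. From $\sqrt{\ca}\,\d=-\Y-\alpha\et\times\Z$ and $|\et|\le1$, we get $|\d|\le|\Y|+|\Y-\Z|\le|\X|+\frac32|\Y-\Z|$. With $|\X|^2\ge2|\X||\d|-|\d|^2$, it follows that
\[
\H\cdot\d=\alpha\,\Y\cdot\Z=\alpha\big(|\X|^2-\tfrac14|\Y-\Z|^2\big)\ge\alpha\big(|\d|^2-3\eps|\d||\d-\v|-\tfrac14\eps^2|\d-\v|^2\big).
\]

\step3{Energy balance.}
Since $\et-\u=k(\d-\v)/2$,
\begin{equation}\label{balance}
\frac{\|\nabla\m^+\|^2-\|\nabla\m\|^2}{2k}=-\ip{\Delta_h\et}\d_h=\ip{\q-\H}\d_h-\frac k2\ip{\d-\v}{\Delta_h\d}_h.
\end{equation}
Thus the left-hand side of~\eqref{onestep} exceeds $\ip\q\d_h$ by at most
\[
\big(1.8\,\alpha\tau+\tfrac12\tau\sqrt{\ca}\big)xy+0.09\,\alpha\tau^2y^2+CQy.
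\]
Insert~\eqref{dv}. The coefficient of $x^2$ is $5.4\alpha\tau^2+1.5\tau^2\sqrt{\ca}+0.81\alpha\tau^4\le0.44\alpha$. Young's inequality for the terms $Qx$ completes the proof.
\end{proof}

\subsection{Stability and convergence}

\begin{theorem}\label{thm:weak}
Let $\alpha>0$ and $\theta\in[0,1]$, and assume~\eqref{cfl}. The following holds for \texttt{PC2} and for \texttt{PC2+IMEX}.
\begin{itemize}
\item[\rm(i)] In the exchange-only case, for every $\m_h^0\in\Mh$ and every $\ell$,
\[
\|\nabla\m_h^{\ell+1}\|^2+\frac\alpha k\|\m_h^{\ell+1}-\m_h^\ell\|_h^2\le\|\nabla\m_h^\ell\|^2 .
\]
\item[\rm(ii)] For the general effective field, let $\m_h^0\to\m^0$ in $H^1(\Omega)$ as $h\to0$. Then the piecewise affine interpolants in time are bounded in $H^1(\Omega_T)\cap L^\infty(0,T;H^1)$. A subsequence converges weakly in $H^1(\Omega_T)$ and weakly-$*$ in $L^\infty(0,T;H^1)$ to a weak solution.
\end{itemize}
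\end{theorem}

\begin{proof}
Part~(i) is~\eqref{onestep} with $\ps=\p=\q=0$. For~(ii), we regard $\m,\u,\v,\d,\H$ as piecewise constant functions of time.
\step1{Bounds.}
We have $k\|\v\|_h\le\tau(\|\m\|_h+k\|\v\|_h)+k\|\p\|_h$ and $\|\p\|_h+\|\q\|_h\lesssim1+k\|\v\|_h$. For small $h$, it follows that $\p$ and $\q$ are bounded in $L^2$. Hence they are $\mathcal O(h^{-3/2})$ in $L^\infty$, and Lemma~\ref{lem:step} applies. With $\d^{-1}:=0$,
\begin{equation}\label{pq}
\|\p^\ell-\q^\ell\|_h\lesssim k(1+\|\v^\ell\|+\|\d^{\ell-1}\|).
\end{equation}
Take $\ps=0$. Then~\eqref{dv} gives $\|\v^\ell\|\lesssim\|\d^\ell\|+k(1+\|\d^{\ell-1}\|)$, and summing~\eqref{onestep} yields
\[
\max_\ell\|\nabla\m_h^\ell\|^2+k\sum_\ell\big(\|\d^\ell\|^2+\|\v^\ell\|^2\big)\lesssim1.
\]
Moreover, $\|\H\|\lesssim h^{-1}+\|\v\|$. Since $k\lesssim h^2$, the functions $k\H$, $k\nabla\v$ and $k\nabla\d$ tend to zero in $L^2(\Omega_T)$.

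Along a subsequence, the affine interpolants converge to some $\m_\star$ in the stated sense and in $C([0,T];L^2)$. Also, $\m$ and $\u$ converge to $\m_\star$ strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^1)$. In $L^2(\Omega_T)$, we have $\d\rightharpoonup\partial_t\m_\star$ and $\g_h:=\ppi_h\u+\f(t_{\ell+1/2})\to\ppi\m_\star+\f$. Clearly $\m_\star(0)=\m^0$. On each element, the modulus of $\m$ differs from one by $\mathcal O(h|\nabla\m|)$, so $|\m_\star|=1$.

\step2{The equation.}
We pass to the limit as in~\cite{BP06}. By~\eqref{dL}, $\d-L_\m\H\to0$ in $L^1(\Omega_T)$. For smooth $\vp$ and $\j:=\Ih(\m\times\vp)$, identity~\eqref{Lm} gives
\[
\int_0^T\ip\d{\Ih\vp+\alpha\j}_h\dt=\int_0^T\ip\H\j_h\dt+o(1)=\int_0^T\ip{\g_h}\j-\ip{\nabla\m}{\nabla\j}\dt+o(1).
\]
By elementwise interpolation estimates, $\j$ differs from the pointwise product $\m\times\vp$ by $\mathcal O(h)$ in $H^1(\Omega)$. Hence $-\ip{\nabla\m}{\nabla\j}=\ip{\m\times\nabla\m}{\nabla\vp}+\mathcal O(h)$. With~\eqref{quad} and Step~1, we obtain~\eqref{weak} for smooth $\vp$, and then for all $\vp$ by density.

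\step3{The energy inequality.}
Fix $\vp\in C_c^\infty(\Omega_T)$ and use $\ps=\Ih\vp(t_\ell)$ in~\eqref{onestep}. Step~1 and~\eqref{pq} show that $Q\to0$ in $L^2(0,T)$. Moreover,
\[
\|\d\|_h^2-\tfrac12\|\d-\ps\|_h^2\ge2\ip\d\ps_h-\|\ps\|_h^2 .
\]
Summation and weak lower semicontinuity give
\[
\tfrac12\|\nabla\m_\star(T)\|^2+\alpha\int_0^T2\ip{\partial_t\m_\star}\vp-\|\vp\|^2\dt\le\tfrac12\|\nabla\m^0\|^2+\int_0^T\ip{\ppi\m_\star+\f}{\partial_t\m_\star}\dt.
\]
Let $\vp\to\partial_t\m_\star$ in $L^2(\Omega_T)$ and integrate the last term by parts. This is~\eqref{energy}.
\end{proof}

\begin{remark}\label{rem:zero}
{\rm(i)} Theorem~\ref{thm:weak}{\rm(i)} holds on every conforming mesh, since its proof uses the mesh only through $\mu_h$.

{\rm(ii)} Let $\alpha=0$ and $\tau\le1/4$ in the exchange-only case. Then~\eqref{dv} and~\eqref{balance} remain valid, $\H\cdot\d=0$, and $\|\d\|_h\le\|\H\|_h\lesssim\|\Delta_h\m\|_h\le\mu_h^{1/2}\|\nabla\m\|$. Each step therefore changes the energy by a factor $1+\mathcal O(\tau^3)$. Thus the energy stays bounded for the Schr\"odinger map equation if $k=\mathcal O(h^3)$.
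\end{remark}

\section{Smooth solutions}\label{sec:error}

This section concerns \texttt{PC2} with $\theta=1/2$, so that $\p=\q$.

\subsection{Explicit form of the corrector}

\begin{lemma}\label{lem:form}
Let $\w:=k\v/2$, $\lambda:=\m\cdot\H$ and $s:=k\lambda/(2\ca)$. Then
\begin{gather}
\alpha\v+\m\times\v+\lambda\m=\Delta_h\u+\q,\label{pred}\\
\lambda=-\Gamma(\m,\m)-2\Gamma(\m,\w)-\w\cdot\Delta_h\m+\m\cdot\q.\label{lambda}
\end{gather}
Moreover, with $a:=1-\alpha s$ and $b:=s+\alpha|\w|^2/\ca$,
\[
\m^+=\F(\m,\w,s):=\m+2a\,\frac{\w+b\,\m\times\w-a|\w|^2\m}{1+b^2+a^2|\w|^2}.
\]
\end{lemma}

\begin{proof}
Equation~\eqref{pred} restates $\v=L_\m\H$. For~\eqref{lambda}, apply~\eqref{product} to $\m\cdot\m=1$ and $\m\cdot\w=0$. By~\eqref{pred}, $\u\times\H=\alpha\m\times\v-\v+\frac k2(|\v|^2\m-\lambda\m\times\v)$. Hence $\B=a\,\m\times\w+b\,\m$, and~\eqref{cayley} gives the last formula.
\end{proof}

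The function $\N:=\F-\m-2\w$ is smooth on $\R^3\times\R^3\times\R$ and vanishes for $\w=0$. On bounded sets, Taylor expansion in $(\w,s)$ gives
\begin{equation}\label{N}
\begin{gathered}
\N=2s(\m\times\w-\alpha\w)-2|\w|^2\m+\mathcal O\big(|\w|(|\w|+|s|)^2\big),\qquad|\partial_\w\N|\lesssim|\w|+|s|,\\
|\partial_\m\N|+|\partial_s\N-2(\m\times\w-\alpha\w)|\lesssim|\w|(|\w|+|s|).
\end{gathered}
\end{equation}

\subsection{Weighted norms}
From now on in this section, $\Omega$ is convex, $h$ is small, and $k^2\le h^2|\log h|$. We set $\kappa:=1+k/h$. The letter $K$ denotes varying quantities of the form $C\kappa^j$. Thus $Kh^\epsilon\to0$ for every fixed $\epsilon>0$.

The term $\w\cdot\Delta_h\m$ in~\eqref{lambda} requires a pointwise bound on $\nabla\m$. In three dimensions, an $L^2$-error $\mathcal O(h^2)$ does not provide one. We therefore combine the $L^2$-estimate with a local energy estimate, in the spirit of~\cite{NS74,Str85}. Let
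\[
R:=h^{2/5},\qquad\chi(x):=\exp(-|x-x_0|/R)\quad\text{for }x_0\in\overline\Omega.
\]
Then $\chi\le1$, $|\nabla\chi|\le\chi/R$ and $\|\chi\|\lesssim h^{3/5}$. On an element, $\chi$ varies by a factor $1+\mathcal O(h/R)$. Hence local inverse estimates also hold with the weight $\chi$. Moreover, for discrete $\ps$,
\begin{equation}\label{super}
|\nabla\Ih(\chi^2\ps)-\chi^2\nabla\ps|\lesssim R^{-1}\chi^2\max|\ps|
\end{equation}
on each element, with the maximum taken over that element. For discrete functions, define
\[
\sn\vp:=\frac{\|\vp\|}{h^2}+\sup_{x_0}\frac{\|\chi\nabla\vp\|}{h^{8/5}},\qquad
\sn\r_*:=\sup_{\ps\ne0}\frac{\ip\r\ps_h}{h^2\|\ps\|_{H^1}}+\sup_{x_0}\frac{\|\chi\r\|}{h^{8/5}}.
\]

\begin{lemma}\label{lem:rules}
The following holds for discrete functions and any bilinear vertexwise product.
\begin{itemize}
\item[\rm(a)] $\|\vp\|_\infty+h\|\nabla\vp\|_\infty\lesssim h^{11/10}\sn\vp$.
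\item[\rm(b)] If $|\vp|\le h^2+hD\ps$, then $\sn\vp\lesssim1+\sn\ps$.
\item[\rm(c)] Multiplication by $\ps$ has norm $\lesssim\|\ps\|_{W^{1,\infty}}$ for both $\sn\cdot$ and $\sn\cdot_*$. Also, $\sn{\vp\ps}\lesssim h\sn\vp\sn\ps$.
\item[\rm(d)] $\sn{\Delta_h\vp}_*\lesssim h^{-1}\sn\vp$ and $\sn\r_*\lesssim h^{-2}\|\r\|$. If $|\ip\r\ps_h|\le h^2\|\ps\|_{W^{1,1}}$ for all $\ps$, then $\sn\r_*\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
An inverse estimate and the Sobolev inequality give
\[
|\vp(x_0)|\lesssim h^{-1/2}\|\chi\vp\|_{L^6}\lesssim h^{-1/2}(\|\chi\nabla\vp\|+R^{-1}\|\vp\|),
\]
which proves~(a). For~(b), use $\|\vp\|\lesssim h^2+\|\ps\|$ and $\|\chi\nabla\vp\|\lesssim h\|\chi\|+\|\chi\nabla\ps\|$. Part~(c) follows from the product rule for differences and~(a). The first two claims in~(d) follow from the inverse estimates and $\chi\le1$. For the last one, testing with hat functions gives $\|\r\|_\infty\lesssim h$, so $\|\chi\r\|\lesssim h^{8/5}$.
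\end{proof}

\begin{lemma}\label{lem:ritz}
Let $\vp\in C^4(\overline\Omega)$ have vanishing normal derivative. Set $\xx:=\Delta_h\Ih\vp-\Ih\Delta\vp$ and $\rh:=(1-\Delta_h)^{-1}\xx$. With constants proportional to $\|\vp\|_{C^4}$,
\[
|\ip\xx\ps_h|\lesssim h\|\ps\|_{W^{1,1}}\ \text{ for all discrete }\ps,\qquad\|\xx\|_\infty+\sn\rh\lesssim1.
\]
\end{lemma}

\begin{proof}
By~\eqref{quad} and~\eqref{cons}, $\ip\xx\ps_h=\ip{\nabla(\vp-\Ih\vp)}{\nabla\ps}+\mathcal O(h^2\|\ps\|_{W^{1,1}})$. This gives both bounds on $\xx$, and also $\|\rh\|_{H^1}\lesssim h$. Let $\y$ solve $\y-\Delta\y=\rh$ with homogeneous Neumann conditions. On a convex domain, $\|\y\|_{H^2}\lesssim\|\rh\|$; see~\cite[Theorem~3.2.1.3]{Gri85}. Therefore
\[
\|\rh\|^2=\ip\xx{\Ih\y}_h+\mathcal O(h^2\|\rh\|)=-\ip{\vp-\Ih\vp}{\Delta\y}+\mathcal O(h^2\|\rh\|)\lesssim h^2\|\rh\|.
\]
Now test the equation for $\rh$ with $\Ih(\chi^2\rh)$. By~\eqref{super},
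\[
\|\chi\nabla\rh\|^2\lesssim R^{-1}\|\rh\|\|\chi\nabla\rh\|+h\|\chi\|\big(\|\chi\nabla\rh\|+R^{-1}\|\rh\|\big).
\]
Both $R^{-1}\|\rh\|$ and $h\|\chi\|$ are $\mathcal O(h^{8/5})$, and hence so is $\|\chi\nabla\rh\|$.
\end{proof}

\subsection{A discrete comparison solution}
We assume that the solution satisfies
\begin{equation}\label{reg}
\m_\star\in C^5(\overline{\Omega_T}),\qquad\g:=\ppi\m_\star+\f\in C^2(\overline{\Omega_T}),\qquad\sup_t\|(\ppi_h-\ppi)\m_\star(t)\|\lesssim h^2.
\end{equation}
On unstructured meshes, the multiplier~\eqref{lambda} is not pointwise consistent. The next construction compensates for this.

\begin{lemma}\label{lem:ref}
There exist $\M^\ell\in\Mh$ and $\V^\ell\in\Kh[\M^\ell]$ with the following properties. Omitting the index $\ell$, set
\[
\W:=\tfrac k2\V,\quad\U:=\M+\W,\quad\G:=\Ph\g(t_{\ell+1/2}),\quad\Lambda:=\M\cdot(\Delta_h\U+\G),\quad S:=\tfrac{k\Lambda}{2\ca},
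\]
and define $\r$ and $\r'$ by
\begin{equation}\label{res}
\alpha\V+\M\times\V+\Lambda\M=\Delta_h\U+\G+\r,\qquad\M^{\ell+1}=\F(\M,\W,S)+k\r'.
\end{equation}
Then
\begin{gather}
|\V|+|\G|+|\Lambda|+D\M+D\W+k|\Delta_h\M|\lesssim1,\label{refbound}\\
\sn\r_*+\sn{\r'}+\sn{\M-\Ih\m_\star(t_\ell)}+h^{-2}\|\U-\m_\star(t_{\ell+1/2})\|\le K.\label{refres}
\end{gather}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:rules} throughout. Dots denote time derivatives.
\step1{Construction.}
Let $\n:=\Ih\m_\star(t)$, and let $\xx,\rh$ be given by Lemma~\ref{lem:ritz} for $\vp=\m_\star(t)$. That lemma also applies to $\dot\xx$ and $\dot\rh$. Define
\begin{gather*}
\gamma:=\n\cdot(\Delta_h\n+\Ih\g),\qquad\Y:=\frac12P_\n\ddot\n+\frac\gamma{2\ca}(\alpha\dot\n-\n\times\dot\n),\qquad\X:=\rh-\frac{k^2}2\Y,\\
\M:=\frac{\n+\X}{|\n+\X|},\qquad\V:=P_\M(\dot\n+k\Y).
\end{gather*}
Then $\M^\ell$ and $\V^\ell$ are the values at $t_\ell$. Since $\Y$ and $\dot\Y$ are bounded and $\Delta_h\rh=\rh-\xx$,
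\[
\sn\X+\sn{\dot\X}+\|\Delta_h\X\|_\infty+\|k\Y\|_{W^{1,\infty}}\le K.
\]
Let $\sigma:=-\n\cdot\X$. Then $\sn\sigma+\|\Delta_h\sigma\|_\infty\le K$ by~\eqref{product}. Taylor's formula gives $\M=\n+\X+\sigma\n+A(\n,\X)[\X,\X]$ with smooth $A$, and the last term has norm $\sn\cdot\le Kh$. Differentiating in time, and using $\V-\dot\n-k\Y=-\big((\M-\n)\cdot(\dot\n+k\Y)\big)\M$, we obtain
\begin{gather}
\sn{\M-\n}+\sn{\dot\M-\dot\n}+\sn{\V-\dot\n-k\Y}\le K,\label{MV}\\
\U=\n+\tfrac k2\dot\n+\rh+\sigma\n+\Z\quad\text{with }\sn\Z\le Kh.\label{U}
\end{gather}
This bounds the last two terms in~\eqref{refres}. It also gives $|\M-\n|+|\V-\dot\n|+D\W\le Kh$ and $k|\Delta_h\M|\lesssim k+\kappa D(\M-\n)$. Formula~\eqref{lambda} holds for $\Lambda$ with $(\M,\W,\G)$ in place of $(\m,\w,\q)$, and $\gamma=-\Gamma(\n,\n)+\n\cdot\Ih\g$. Hence
\begin{equation}\label{Lg}
|\Lambda-\gamma|\le K\big(h+D(\M-\n)\big).
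\end{equation}
Since $D(\M-\n)\le Kh^{1/10}$, we obtain~\eqref{refbound}.

\step2{The corrector residual.}
By~\eqref{N}, \eqref{MV}, \eqref{Lg} and Lemma~\ref{lem:rules}(b), the quotient $(\F(\M,\W,S)-\M)/k$ equals
\[
\dot\n+k\Y+\frac{k\gamma}{2\ca}(\n\times\dot\n-\alpha\dot\n)-\frac k2|\dot\n|^2\n=\dot\n+\frac k2\ddot\n
\]
up to a term with $\sn\cdot\le K$. Here we used $\n\cdot\ddot\n=-|\dot\n|^2$. By~\eqref{MV} and Taylor expansion in time, the same is true of $(\M^{\ell+1}-\M^\ell)/k$. Thus $\sn{\r'}\le K$.

\step3{The predictor residual.}
Write $\equiv$ for equality up to terms with $\sn\cdot_*\le K$. By LLG,
\[
\E:=\Ih(\Delta\m_\star+\g)=\alpha\dot\n+\n\times\dot\n+(\gamma-\n\cdot\xx)\n .
\]
We have $\Delta_h(\n+\rh)=\Ih\Delta\m_\star+\rh$. By Lemma~\ref{lem:rules}(d) and~\eqref{quad}, each of $\rh$, $k\xx$, $k\dot\xx$, $\Delta_h\Z$ and $\G-\Ih(\g+\frac k2\dot\g)$ is $\equiv0$. So~\eqref{U} and~\eqref{MV} give
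\begin{align*}
\Delta_h\U+\G&\equiv\E+\tfrac k2\dot\E+\Delta_h(\sigma\n),\\
\alpha\V+\M\times\V&\equiv\alpha\dot\n+\n\times\dot\n+\tfrac k2(\alpha P_\n\ddot\n+\n\times\ddot\n+\gamma\dot\n).
\end{align*}
Subtracting, we find a scalar function $\zeta$ with $|\zeta|\le K$ such that
\[
\alpha\V+\M\times\V-\Delta_h\U-\G\equiv\tfrac k2(\n\cdot\xx)\dot\n-\big(\Delta_h(\sigma\n)-\n\Delta_h\sigma\big)+\zeta\n.
\]
The first term on the right is $\equiv0$. By~\eqref{product}, the second is pointwise $\lesssim|\sigma|+D\sigma$, and its lumped product with $\ps$ has modulus
\[
|\ip\sigma{\n\cdot\Delta_h\ps-\Delta_h(\n\cdot\ps)}_h|\lesssim\|\sigma\|\|\ps\|_{H^1}.
\]
So it is $\equiv0$ as well. Applying $P_\M$ yields $\r\equiv\zeta P_\M(\n-\M)\equiv0$.
\end{proof}

\subsection{Error estimate}

\begin{theorem}\label{thm:error}
Let $\Omega$ be convex, $\alpha>0$ and $\theta=1/2$. Assume~\eqref{reg}, and let $\m_h^0\in\Mh$ satisfy $\|\m_h^0-\Ih\m^0\|_\infty\lesssim h^2$. There are $C\ge1$ and $h_0>0$ such that, for $h\le h_0$ and $k^2\le h^2|\log h|/C$, the output of \texttt{PC2} satisfies
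\[
\max_{0\le\ell\le L}\Big(\|\m_h^\ell-\m_\star(t_\ell)\|+h\|\nabla(\m_h^\ell-\m_\star(t_\ell))\|\Big)\le C\exp(Ck^2/h^2)\,h^2.
\]
\end{theorem}

\begin{proof}
With Lemma~\ref{lem:ref}, set
\[
\e:=\m-\M,\qquad\nn:=\v-\V,\qquad\tilde\e:=\e+k\nn,\qquad\hat\e:=\u-\U=\tfrac12(\e+\tilde\e).
\]
Initially, $\sn{\e^0}\le K$. We argue by induction and assume $\sn\e\le h^{-1/20}$ up to the current step. By Lemma~\ref{lem:rules}(a) and~\eqref{refbound},
\[
|\e|\le h,\qquad\kappa D\e+D\m+k|\Delta_h\m|\lesssim1.
\]
\step1{Error equation.}
Subtracting~\eqref{res} from~\eqref{pred} gives
\begin{equation}\label{err}
\alpha\nn+\m\times\nn+(\lambda-\Lambda)\m=\Delta_h\hat\e+\j,\qquad\m\cdot\nn=-\e\cdot\V,
\end{equation}
where $\j:=\q-\G-\r-\Lambda\e-\e\times\V$. Let $A:=\|\e\|+\|\tilde\e\|+Kh^2$. By~\eqref{reg} and~\eqref{refres},
\[
\|\q-\G\|\lesssim A,\qquad|\ip\j\ps_h|\lesssim A\|\ps\|_{H^1},\qquad\|\chi\j\|\lesssim A/R.
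\]
In~\eqref{lambda}, use $\Gamma(\m,\w)-\Gamma(\M,\W)=\Gamma(\m,\hat\e-\e)+\Gamma(\e,\W)$ and $\w\cdot\Delta_h\m-\W\cdot\Delta_h\M=\frac k2\nn\cdot\Delta_h\m+\W\cdot\Delta_h\e$. This yields
\begin{equation}\label{lamerr}
|\lambda-\Lambda|\lesssim\Xi:=\kappa D\e+D\hat\e+|\nn|+|\e|+|\q-\G|.
\end{equation}
Applying $L_\m$ to~\eqref{err} gives $\nn=L_\m(\Delta_h\hat\e+\j)-(\e\cdot\V)\m$. In particular, $h\|\nn\|\lesssim\|\nabla\hat\e\|+A$. Hence
\begin{equation}\label{Xi}
h\|\Xi\|_h\lesssim\|\nabla\hat\e\|+\kappa A,\qquad\|\chi\Xi\|_h\lesssim\kappa\|\chi\nabla\e\|+\|\nabla\hat\e\|+\|\chi\nn\|_h+A.
\end{equation}

\step2{Global $L^2$-estimate for the predictor.}
The formula for $\nn$ gives
\[
\ca\ip\nn{\hat\e}_h=\ip{\Delta_h\hat\e+\j}{\m\times\hat\e+\alpha\hat\e-\alpha(\m\cdot\hat\e)\m}_h-\ca\ip{\e\cdot\V}{\m\cdot\hat\e}_h .
\]
Summing over edges, we have
\[
|\ip{\Delta_h\hat\e}{\m\times\hat\e}_h|=\Big|\sum_{\{y,z\}}\beta_z\omega_{zy}(\hat\e(y)-\hat\e(z))\cdot\big((\m(y)-\m(z))\times\hat\e(z)\big)\Big|\lesssim\|\nabla\hat\e\|\|\hat\e\|.
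\]
Since $\m\cdot\u=\M\cdot\U=1$, we also have $\m\cdot\hat\e=\frac12|\e|^2-\e\cdot\W=\mathcal O(\kappa h|\e|)$. Thus $\|\nabla((\m\cdot\hat\e)\m)\|\lesssim\kappa\|\e\|$. Young's inequality now yields
\begin{equation}\label{L2}
\ca\,\frac{\|\tilde\e\|_h^2-\|\e\|_h^2}k+\alpha\|\nabla\hat\e\|^2\lesssim\kappa^2A^2.
\end{equation}

\step3{Local energy estimate for the predictor.}
Test~\eqref{err} with $\Ih(\chi^2\nn)$. By~\eqref{super},
\[
\frac{\|\chi\nabla\tilde\e\|^2-\|\chi\nabla\e\|^2}{2k}+\alpha\|\chi\nn\|_h^2\lesssim R^{-1}(\|\nabla\hat\e\|+A)\|\chi\nn\|_h+\|\e\|\|\chi\Xi\|_h.
\]
With~\eqref{Xi} and Young's inequality, this becomes
\begin{equation}\label{H1}
\frac{\|\chi\nabla\tilde\e\|^2-\|\chi\nabla\e\|^2}k+\alpha\|\chi\nn\|_h^2\lesssim R^{-2}(\|\nabla\hat\e\|^2+A^2)+\kappa^2\|\chi\nabla\e\|^2.
\end{equation}
The dissipation in~\eqref{L2} absorbs the term $R^{-2}\|\nabla\hat\e\|^2$. To this end, fix a large constant $C_0$ and set
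\[
\tn\vp^2:=C_0R^{-2}\|\vp\|_h^2+\|\chi\nabla\vp\|^2,\qquad\mathcal D^2:=R^{-2}\|\nabla\hat\e\|^2+\alpha\|\chi\nn\|_h^2.
\]
Note that $\sup_{x_0}\tn\vp\simeq h^{8/5}\sn\vp$ and $A/R\lesssim\tn\e+\tn{\tilde\e}+Kh^{8/5}$. Add $C_0R^{-2}/\ca$ times~\eqref{L2} to~\eqref{H1}. Since $\kappa^2k$ is small, we obtain
\begin{equation}\label{predest}
\tn{\tilde\e}^2+k\mathcal D^2\le(1+C\kappa^2k)\tn\e^2+kKh^{16/5}.
\end{equation}

\step4{The corrector.}
By~\eqref{predest}, $\sn{\tilde\e}\lesssim h^{-1/20}$. Hence $k|\nn|\lesssim h$ and $D\hat\e+|\q-\G|\lesssim1$. With~\eqref{lamerr}, we get $|\w|+|s|\lesssim\kappa h$, while $|\W|+|S|\lesssim k$. We have
\[
\e^{\ell+1}-\tilde\e=\N(\m,\w,s)-\N(\M,\W,S)-k\r'.
\]
Change first $\w$, then $s$, then $\m$. By~\eqref{N},
\[
|\N(\m,\w,s)-\N(\M,\W,S)|\lesssim\kappa hk|\nn|+k^2|\lambda-\Lambda|+k^2|\e|\lesssim\kappa hk\,\Xi.
\]
The weighted inverse estimate and~\eqref{Xi} give
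\[
\tn{\e^{\ell+1}-\tilde\e}\le C_1\kappa k\big(\mathcal D+\kappa\tn\e+Kh^{8/5}\big).
\]
For $t:=6C_1^2\kappa^2k\le1$, we conclude from~\eqref{predest} that
\[
\tn{\e^{\ell+1}}^2\le(1+t)\tn{\tilde\e}^2+\frac2t\tn{\e^{\ell+1}-\tilde\e}^2\le(1+C\kappa^2k)\tn{\e^\ell}^2+kKh^{16/5}.
\]

\step5{Conclusion.}
Gronwall's lemma and the supremum over $x_0$ give $\sn{\e^{\ell+1}}\le\exp(C_2\kappa^2)$, where $C_2$ is independent of $\ell$, $h$ and $k$. If $k^2\le h^2|\log h|/(80C_2)$ and $h$ is small, this is at most $h^{-1/20}$, which closes the induction. The theorem follows from~\eqref{refres}, an inverse estimate, and the interpolation error of $\m_\star$.
\end{proof}

\section{Sharpness of the time-step conditions}\label{sec:sharp}

In this section $\ppi=0$, so \texttt{PC2} and \texttt{PC2+IMEX} coincide.

\subsection{Model meshes}
We use the reflected Kuhn triangulation of $\Omega=(0,1)^3$. Divide $\Omega$ into cubes of side $h$. Give the vertex $hj$, $j\in\mathbb Z^3$, the color $i\in\{0,1,2,3\}$ if $j$ has $i$ odd entries. Split each cube into the six tetrahedra spanned by the shortest edge paths from its vertex of color $0$ to its vertex of color $3$. These meshes are nonobtuse.

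The three edges of each path are orthogonal, and each tetrahedron contributes a quarter of its volume to $\beta_z$. So a function with value $\vp_i$ on color $i$ satisfies
\begin{equation}\label{path}
(\Delta_h\vp)_i=\frac4{h^2}\sum_{|j-i|=1}(\vp_j-\vp_i),\qquad\|\nabla\vp\|^2=\frac1{h^2}\sum_{i=0}^2|\vp_{i+1}-\vp_i|^2.
\end{equation}
We call $\vp$ \emph{two-valued} if $\vp_0=\vp_3$ and $\vp_1=\vp_2$. We then write $[\vp]:=\vp_0-\vp_1$ and $\{\vp\}:=(\vp_0+\vp_1)/2$. With $\mu:=8/h^2$,
\[
[\Delta_h\vp]=-\mu[\vp],\qquad\{\Delta_h\vp\}=0,\qquad h\|\nabla\vp\|=\sqrt2\,|[\vp]|.
\]
For constant $\f$, the linear systems of the algorithm restrict to either class of functions. By unique solvability, both classes are invariant, and the output depends smoothly on the data and parameters.

\subsection{Dependence on the Gilbert damping parameter}

\begin{theorem}\label{thm:alpha}
Consider the exchange-only case on a model mesh. There are an absolute constant $c>0$ and a state $\m_h^0\in\Mh$ such that $\|\nabla\m_h^1\|>\|\nabla\m_h^0\|$ whenever $\theta\in[0,1]$, $\alpha\ge0$ and $\sqrt\alpha/c\le k/h^2\le c$.
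\end{theorem}

\begin{proof}
Let $\m_h^0$ take the values $(\e_1,\e_2,\e_3,\e_2)$ on the four colors. By~\eqref{path}, the step is equivalent to a step of size $t=4k/h^2$ for the Laplacian $\Delta$ of a path with four vertices and unit weights. Let $\Phi(\alpha,\theta,t)$ be the change of $\frac12\sum|\m_{i+1}-\m_i|^2$. It is smooth and vanishes for $t=0$.

For $\alpha=0$, we have $\H\cdot\d=0$ and $\d-\v=-\frac t2\d\times\H+(\theta-\frac12)t\,\m\times\Delta\v$. Hence~\eqref{balance} gives
\[
\Phi(0,\theta,t)=\frac{t^3}4\sum_{i=0}^3(\v_i\times\H_i)\cdot(\Delta\v)_i+\mathcal O(t^4),
\]
where $\H$ and $\v$ are evaluated at $t=0$:
\[
\H=(\e_2-\e_1,\ \e_1-2\e_2+\e_3,\ 2\e_2-2\e_3,\ \e_3-\e_2),\qquad\v=(-\e_3,\ \e_3-\e_1,\ 2\e_1,\ -\e_1).
\]
The four summands are $-1,2,4,0$. Therefore $\Phi\ge\frac54t^3-Ct^4-C\alpha t$ for $\alpha,t\le1$. This is positive in the stated range if $c$ is small.
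\end{proof}

\subsection{The case $\theta\ne1/2$}

\begin{theorem}\label{thm:theta}
Consider the exchange-only case on a model mesh, with $\alpha\ge0$ and $\theta\ne1/2$. There is $C=C(\alpha,\theta)$ such that, for $k\ge2Ch^2$, some $\m_h^0\in\Mh$ satisfies
\[
\|\m_h^0-\e_3\|_\infty\le(Ch^2/k)^L\qquad\text{and}\qquad\|\m_h^L-\e_3\|\gtrsim h\|\nabla\m_h^L\|\gtrsim1.
\]
\end{theorem}

\begin{proof}
The scheme commutes with rotations. Hence, on two-valued states, $|[\m^+]|/2=G(\rho)$ is a continuous function of $\rho:=|[\m]|/2$. To compute it, suppose that the two values are exchanged by the rotation by $\pi$ about $\e_3$ and lie in the upper hemisphere. The scheme preserves this symmetry. We work at color $0$ and denote the part orthogonal to $\e_3$ by a prime. For symmetric functions, $\Delta_h\vp=-\mu\vp'$.

Let $\zeta:=k\mu/\sqrt{\ca}$ be large and $\rho=|\m'|\le1/(2\zeta)$. With $\y:=\m'+\theta k\v'$, the predictor reads $\v=-\mu L_\m\y$. Thus $\y\cdot\v'\le0$, which implies $|\y|\le\rho$ and $k|\v|\le\zeta\rho\le1/2$. Moreover, \eqref{Lm} and $\v\cdot\m=0$ give $k|\v'|\ge(1-\rho^2)\zeta|\y|\ge\zeta|\y|/2$. It follows that $\rho\le2k|\v'|$ and
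\[
|\u'|=|\y+(\tfrac12-\theta)k\v'|\ge\big(|\theta-\tfrac12|-2/\zeta\big)k|\v'|\gtrsim\rho.
\]
Since $\H=-\mu\u'$ and $|\u-\m|\le1/4$, we have $\zeta|\u'|/4\le|\B\times\m|\le|\B|\le\zeta|\u'|$. So~\eqref{cayley} gives $|\m^+-\m|\gtrsim\zeta\rho$. As $|\m-\e_3|\le2\rho$ and $\zeta$ is large, also $|\m^+-\e_3|\gtrsim\zeta\rho$.

As $\rho$ increases from zero, $\m^+$ moves continuously from $\e_3$, and $G=|(\m^+)'|\ge|\m^+-\e_3|/\sqrt2$ until it reaches the equator. Hence $G([0,\rho])\supseteq[0,c\zeta\rho]$ for some $c=c(\alpha,\theta)\in(0,1]$. If $c\zeta\ge1$, the intervals $I_j:=[0,\frac c2(c\zeta)^{-j}]$ therefore satisfy $G(I_j)\supseteq I_{j-1}$ for $j\ge1$. Some $\rho\in I_L$ is thus mapped to $c/2$ after $L$ steps.
\end{proof}

\subsection{The case $\theta=1/2$ with finite-energy data}

\begin{theorem}\label{thm:rough}
Consider the exchange-only case with $\alpha>0$ and $\theta=1/2$, on any quasi-uniform family of meshes. There is $C>0$ such that, for $Ch^2\le k\le1/C$, some $\m_h^0\in\Mh$ satisfies
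\[
\|\m_h^0-\e_3\|_{H^1}^2\lesssim E:=\frac h{\sqrt k}+\sqrt k\qquad\text{and}\qquad\|\nabla\m_h^1\|^2\gtrsim\frac k{h^2}E\ge\frac{\sqrt k}h.
\]
\end{theorem}

\begin{proof}
Let $\varrho:=h/\sqrt k$, which is small for large $C$. Set $J:=\lceil h/k\rceil$, $\mathcal V:=Jk^{3/2}\simeq kE$ and $n:=\mathcal V/h^3$. Define
\[
\|\vp\|_k^2:=\|\vp\|_h^2+k\|\nabla\vp\|^2,\qquad b_\m(\vp,\ps):=2\ip{\alpha\vp+\m\times\vp}\ps_h+k\ip{\nabla\vp}{\nabla\ps}.
\]
The form $b_\m$ is bounded and coercive for $\|\cdot\|_k$. By~\eqref{pred},
\begin{equation}\label{bm}
b_\m(\w,\vp)=-k\ip{\nabla\m}{\nabla\vp}\quad\text{for all }\vp\in\Kh[\m].
\end{equation}
\step1{A background state at scale $\sqrt k$.}
Fix a nonzero $\psi_0\in C_c^\infty(\R^3)$. Let $\psi$ be a sum of $J$ translates of $\psi_0(\cdot/\sqrt k)$ with disjoint supports in $\Omega$. They fit because $\mathcal V$ is small. Set $\M:=\Ih(\sin\psi,0,\cos\psi)$. In this proof, $\W$, $S$ and $\M^+$ are the quantities of Lemma~\ref{lem:form} for the input $\M$. We have $\sqrt kD\M+k|\Delta_h\M|\lesssim1$. By~\eqref{bm} and~\eqref{lambda},
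\begin{equation}\label{back}
\|\M-\e_3\|_k^2+\|\W\|_k^2+\|S\|_h^2\lesssim\mathcal V.
\end{equation}
Test~\eqref{bm} for $\M$ with $\vp:=\Ih(\psi\cos\psi,0,-\psi\sin\psi)$. Interpolation estimates give
\[
k\ip{\nabla\M}{\nabla\vp}=k\|\nabla\psi\|^2+\mathcal O(\varrho\mathcal V)\gtrsim\mathcal V.
\]
On the other hand, $|b_\M(\W,\vp)|\lesssim\ip{|\W|}{|\vp|+k|\Delta_h\vp|}_h$. The second factor is bounded and supported on $\mathcal O(n)$ vertices. So the sum of $|\W|$ over these vertices is $\gtrsim n$, while $\sum_z|\W(z)|^2\lesssim n$. By the Cauchy--Schwarz inequality, $|\W|\gtrsim1$ at $\simeq n$ vertices.

Among them, select a set $\mathcal Z$ of $\simeq n$ vertices with mutual graph distance at least five. For each $z\in\mathcal Z$, pick a vertex $z'$ at graph distance two from $z$. By~\eqref{back}, after discarding at most half of $\mathcal Z$, we have $|\W|+|S|\lesssim1$ at all $z$ and $z'$.

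\step2{A perturbation at scale $h$.}
Let $\m:=\cos(\varrho^2)\M+\sin(\varrho^2)\W/|\W|$ on $\mathcal Z$, and $\m:=\M$ elsewhere. Put $\dl:=\m-\M$. Since $|\dl|\le\varrho^2$ and $\|\cdot\|_k\lesssim\varrho^{-1}\|\cdot\|$,
\[
\sqrt kD\dl\lesssim\varrho,\quad k|\Delta_h\dl|\lesssim1,\quad\|\dl\|_k\lesssim\varrho\sqrt{\mathcal V},\quad\|(P_\m-P_\M)\ps\|_k\lesssim\varrho\|\ps\|_k.
\]
Test~\eqref{bm} for $\m$ with $\vp:=\w-P_\m\W$, and for $\M$ with $P_\M\vp$. Subtracting gives $b_\m(\vp,\vp)\lesssim\varrho\sqrt{\mathcal V}\|\vp\|_k$. Hence $\|\w-\W\|_k\lesssim\varrho\sqrt{\mathcal V}$.

Let $\sigma:=-\frac k{2\ca}\W\cdot\Delta_h\dl$. By~\eqref{lambda},
\[
|s-S-\sigma|\lesssim\sqrt k\big(D\dl+\varrho D\W+D(\w-\W)\big)+|\w-\W|,
\]
so $\|s-S-\sigma\|_h\lesssim\varrho\sqrt{\mathcal V}$. Therefore, for all but $\mathcal O(\varrho n)$ vertices $z\in\mathcal Z$, we have $|\w-\W|+|s-S-\sigma|\le\sqrt\varrho$ at both $z$ and $z'$. Moreover,
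\[
\sigma(z)=\tfrac k{2\ca}|\omega_{zz}|\sin(\varrho^2)|\W(z)|\simeq1,\qquad\sigma(z')=0.
\]

\step3{Amplification.}
For $\W\ne0$, the map $s\mapsto\F(\M,\W,s)$ is injective. Indeed, its tangential part vanishes only for $s=1/\alpha$, and otherwise determines $b$. By compactness, $|\F(\M,\W,S+\sigma)-\F(\M,\W,S)|\gtrsim1$ on $\mathcal Z$. For small $\varrho$, we conclude that $|\m^+-\M^+|\gtrsim1$ at $z$ and $|\m^+-\M^+|\lesssim\sqrt\varrho$ at $z'$, for $\simeq n$ pairs $(z,z')$. Thus
\[
\|\nabla(\m^+-\M^+)\|^2\gtrsim nh=\mathcal V/h^2\simeq kE/h^2.
\]
Both $\m$ and $\M$ have squared $H^1$-distance $\mathcal O(\mathcal V/k)$ from $\e_3$. So one of them is the required state.
\end{proof}

\subsection{The case $\theta=1/2$ with a smooth solution}
Let $\f=\e_3$ and $\m^0=\e_1$. The spatially constant solution satisfies $\partial_t\m_\star=L_{\m_\star}\f\ne0$ on $[0,T]$, and~\eqref{reg} holds.

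\begin{theorem}\label{thm:smooth}
Consider this problem on a model mesh, with $\alpha>0$ and $\theta=1/2$. There is $C=C(\alpha,T)\ge1$ such that, for $Ch\le k\le1/C$ and $0<\rho\le1$, some $\m_h^0\in\Mh$ satisfies $\|\m_h^0-\e_1\|_\infty\le\rho$ and
\[
\|\m_h^L-\m_\star(T)\|\gtrsim h\|\nabla\m_h^L\|\gtrsim\min\Big\{\rho\Big(1+\frac{k^3}{Ch^2}\Big)^{T/k},\ k\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\eps>0$ be small. It will be fixed in Step~3, and hidden constants do not depend on it until then. Choose $C$ such that $k\le\eps$ and $k^2\mu\ge1/\eps$. With $\Theta:=k^3\mu$ and $\vartheta:=\min\{\Theta,1\}$, we have $k\le\eps\vartheta$. For a two-valued state, set $\dl:=[\m]$, $\n:=\{\m\}$ and $\bar\v:=L_\n\f$. Then $\n\cdot\dl=0$ and $|\n|^2=1-|\dl|^2/4$. We first study one step under the assumption
\begin{equation}\label{regime}
(1+\Theta)|\dl|\le\eps k.
\end{equation}
\step1{The predictor.}
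Take jumps and means in~\eqref{pred}, in $\m\cdot\v=0$ and in $\lambda=\m\cdot\H$. This gives the exact relations
\begin{gather}
\alpha[\v]+\n\times[\v]+\dl\times\{\v\}+[\lambda]\n+\{\lambda\}\dl=-\mu[\u],\qquad\n\cdot[\u]=-\tfrac k2\dl\cdot\{\v\},\label{jump}\\
\alpha\{\v\}+\n\times\{\v\}+\{\lambda\}\n=\f-\tfrac14(\dl\times[\v]+[\lambda]\dl),\qquad\n\cdot\{\v\}=-\tfrac14\dl\cdot[\v],\label{mean}\\
[\lambda]=\dl\cdot\f-\mu\,\n\cdot[\u]=\dl\cdot\f+\tfrac{k\mu}2\dl\cdot\{\v\}.\notag
\end{gather}
Let $X:=1+|\{\v\}|+|\{\lambda\}|$. In~\eqref{jump}, use the part of the first equation orthogonal to $\n$, together with the second equation. Since $[\v]=2([\u]-\dl)/k$ and $1/(k\mu)\le\eps k$, we obtain $|[\u]|\lesssim k|\dl|X$. Consequently, by~\eqref{regime},
\[
|\dl|\big(|[\v]|+|[\lambda]|\big)\lesssim k\mu|\dl|^2X\le\eps\vartheta X.
\]
The left-hand sides of~\eqref{mean} form a uniformly invertible linear system for $(\{\v\},\{\lambda\})$. Hence $X\lesssim1$ and $\{\v\}=\bar\v+\mathcal O(\eps\vartheta)$. It follows that
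\[
[\w]=-\dl+\mathcal O(k|\dl|),\qquad[s]=\frac\Theta{4\ca k}\,\dl\cdot\{\v\}+\mathcal O(k|\dl|),\qquad|\w|\lesssim k,\qquad|s|\lesssim\eps\vartheta.
\]

\step2{The corrector.}
On the segment between the two values of $(\m,\w,s)$, \eqref{N} gives $\partial_s\N=k(\n\times\bar\v-\alpha\bar\v)+\mathcal O(k\eps\vartheta+|\dl|)$ and $|\partial_\w\N|+|\partial_\m\N|\lesssim\eps\vartheta$. Since $|\dl|\le\eps k$ and $k\le\eps\vartheta\le\eps\Theta$, the relation $\m^+=\m+2\w+\N$ yields
\begin{equation}\label{rec}
\dl^+=-\dl-\frac\Theta{4\ca}(\dl\cdot\bar\v)(\alpha\bar\v-\n\times\bar\v)+\mathcal O(\eps\Theta|\dl|),\qquad\n^+=\n+k\bar\v+\mathcal O(\eps k).
\end{equation}

\step3{An invariant cone.}
Start from the two values $\sqrt{1-t^2}\,\e_1\pm t\,L_{\e_1}\f/|L_{\e_1}\f|$, where $0\le t\le\rho/2$. Suppose that~\eqref{regime} holds for all $\ell<L$. The second relation in~\eqref{rec} is a perturbed Euler method, so $|\n^\ell-\m_\star(t_\ell)|\lesssim\eps$. Thus $|\bar\v|\simeq1$ for small $\eps$, and $|\bar\v^+-\bar\v|\lesssim k$.

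Let $y:=|\dl\cdot\bar\v|$. By~\eqref{rec} and $k(1+\Theta)\le2\eps\Theta$, there are $c_1,C_1>0$ such that
\[
y^+\ge(1+2c_1\Theta)y-C_1\eps\Theta|\dl|,\qquad|\dl^+|\le|\dl|+C_1\Theta y+C_1\eps\Theta|\dl|.
\]
Fix $A\ge(C_1+1)/c_1$ so large that $|\dl^0|\le Ay^0$. Then fix $\eps$ with $C_1\eps A\le\min\{c_1,1\}$. If $|\dl|\le Ay$, we obtain
\[
y^+\ge(1+c_1\Theta)y,\qquad|\dl^+|\le\big(A+(C_1+1)\Theta\big)y\le Ay^+.
\]
By induction, both inequalities hold at every step.

\step4{Choice of the amplitude.}
The function $\Psi(t):=(1+\Theta)\max_{\ell<L}|\dl^\ell|$ is continuous and vanishes at $t=0$. If $\Psi(\rho/2)\le\eps k$, take $t=\rho/2$. Then Step~3 gives $|\dl^L|\gtrsim\rho(1+c_1\Theta)^L$. Otherwise, take $t$ with $\Psi(t)=\eps k$, and let $\ell$ attain the maximum. Step~3 applies again and gives
\[
|\dl^L|\gtrsim y^L\ge y^{\ell+1}\gtrsim(1+\Theta)|\dl^\ell|=\eps k.\qedhere
\]
\end{proof}

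\subsection{Concluding remarks}
We deduce the last column of the table in the introduction. Let $h,k\to0$.

In Theorem~\ref{thm:theta}, the initial perturbation is at most $2^{-T/h}$ if $k\le h$, and at most $(Ch)^{T/k}$ otherwise. It is therefore smaller than every power of $h$. Together with Theorem~\ref{thm:rough}, this shows that, for every $\theta$ and whenever $k/h^2\to\infty$, there are data converging in $H^1$ to a constant whose discrete energy becomes unbounded.

In Theorem~\ref{thm:smooth}, the growth factor is at least $\exp(Tk^2/(2Ch^2))$ if $k^3\le h^2$. This matches Theorem~\ref{thm:error} up to the constant in the exponent. If $k^3\ge h^2$, it exceeds every power of $1/h$, as one sees by separating the cases $k\le\sqrt h$ and $k>\sqrt h$. Taking $\rho=h^2$ shows that the $L^2$-error need not be $\mathcal O(h^2+k^2)$ when $k/h\to\infty$. Taking $\rho=h^j$ for any fixed $j\ge2$ gives $\|\nabla\m_h^L\|\gtrsim k/h\to\infty$ once $k\ge C_jh|\log h|^{1/2}$.

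Some cases remain open. For $\alpha=0$, the only positive result here is Remark~\ref{rem:zero}(ii), and we do not know whether it is sharp. Theorem~\ref{thm:error} covers \texttt{PC2+IMEX} only for $\ppi=0$. For $\theta=1/2$, the lower bounds do not exclude convergence in norms weaker than that of $L^\infty(0,T;H^1)$. Finally, all results assume that the linear systems are solved exactly.

\end{document}
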